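\documentclass[12pt,leqno]{report}
\usepackage{amsmath,amssymb}

\newcommand{\cO}{{\cal O}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\GR}{{\cal GR}^+}
\newcommand{\LGRS}{{\cal LGRS}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\stmt}[2]{\par\vspace{10pt}\noindent (#1) {\bf #2:}\ }
\newcommand{\pf}{\par\vspace{4pt}{\bf Proof:}\ }
\newcommand{\done}{\hfill$\square$\par}

\begin{document}

\title{Non-Additive Spectra\\
{\small (without generated ideals or finite coverings)}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\chapter*{Introduction}

A class of algebras becomes a geometry when every algebra can be read as the
functions on a space, and every homomorphism as a map of spaces. For
commutative rings, the familiar proof glues local functions by a partition of
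unity, and so rests on addition. The generalized rings of Haran \cite{H09}
were designed to do without addition, so that the Euclidean unit balls can
serve as the integers at the real prime. Such a ring $A$ has a set $A_X$ of
``vectors'' for every finite set $X$, and two operations, multiplication and
contraction. The two theorems of \cite{H09} say that the self-adjoint
generalized rings still form a geometry. They concern {\bf the adjunction}
and {\bf the sections}.

\vspace{10pt}
\noindent{\bf The adjunction} \cite[Theorem 6.1.6]{H09}: For a locally
generalized ringed space $\cX$, the maps $\cX\to spec(A)$ correspond
bijectively and naturally to the homomorphisms $A\to\cO_{\cX}(\cX)$.

\vspace{10pt}
\noindent{\bf The sections} \cite[Theorem 5.3.5]{H09}: The sections of the
structure sheaf over a basic open set $D_s$ form the localization $A_s$. In
particular the global sections give back $A$.

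\vspace{10pt}

Haran proves these by first rebuilding ideal theory. He describes the ideal
generated by a set, and uses a formula for the product of two contractions to
produce primes. He then matches radical ideals with closed sets, proves that
$D_s$ is compact, and follows ideals through localization. The sections are
computed as in \cite[II.2.2]{Hart}: choose a finite covering, adjust its
fractions twice, and glue by an explicit partition of unity. The adjunction is
deduced from this computation. His memoir \cite{H17} follows the same route to
the adjunction for the symmetric spectrum, and the finite-covering argument
returns for bi-operads in \cite{H22}. These are the only proofs for
generalized rings that we know. We treat the setting of \cite{H09}, and not
the later variants.

For ordinary rings it is known that the adjunction can be obtained on stalks,
without computing any sections. Gillam \cite{Gi} derives it in this way from
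his localization of ringed spaces with systems of primes. The adjunction is
also independent of the sections in the categorical theories of spectra of
Cole, Coste and Diers, for which see \cite{Ar}, \cite{Os}. We borrow this
observation, but use none of these theories.

\vspace{10pt}

We prove both theorems from the axioms, under the hypotheses of \cite{H09}. In
particular we do not assume the optional commutativity axiom
\cite[(1.11.1)]{H09}. There are two simplifications.

First, the adjunction is reduced to the case where $\cX$ is a point, and there
it is the universal property of fractions. The theorem on sections drops out
of its proof, together with the theory of generated ideals, radicals and
compactness on which that theorem rested.

Second, the theorem on sections is reduced to a single identity,
\[
\langle c_y\rangle\, a=\langle c_y\, a\rangle ,
\]
where $\langle\ \rangle$ is the non-additive substitute for a linear
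combination. Haran uses this identity in the last step of his proof. Used at
the start, it lets us define each ideal that we need by a condition on its
elements, so that we never generate, add or multiply ideals. The theorem then
follows from three applications of one short lemma, with no covering to choose
and adjust.

The individual devices are classical. The lemma is Krull's, and its proof by
colon ideals belongs to abstract ideal theory, cf.\ \cite{Au}, \cite{LR}. The
argument for injectivity is Haran's. The ideal of denominators is familiar
from the computation of the regular functions on an affine variety. Clearing a
denominator by a power is the device of \cite[I, 1.4.1]{EGA} and
\cite[II.5.3]{Hart}; the step (4.3.3) which does this is what remains here of
compactness. Our contribution is the arrangement, in which these devices
suffice on their own.

\vspace{10pt}

Chapter \S 1 recalls the axioms and shows that scalars pass through both
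operations.

Chapter \S 2 constructs the objects named in the theorems.

Chapter \S 3 proves the adjunction.

Chapter \S 4, which is independent of Chapter \S 3 except for its final
corollary, computes the sections.

\setcounter{chapter}{-1}
\chapter{Notations}

The letters $X,Y,Z$ stand for finite sets, and $[1]=\{1\}$. Composition of
maps is written by juxtaposition, and $\circ$ is kept for multiplication. The
germ at $x$ of a section $\sigma$ is $\sigma_x$.

We use Zorn's lemma, and the following restatement of the sheaf axiom: a
family of germs which is locally the family of germs of a section comes from a
unique section. No other result is assumed.

\chapter{Generalized Rings}

\section{The definition}

We recall the definition from \cite[Chapter 1]{H09}. A \emph{generalized ring}
$A$ has pointed sets $(A_X,0)$, functorial for partial bijections, with
$A_{\emptyset}=\{0\}$, and an element $1\in A_{[1]}$. For $f:X\to Y$ put
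$A_f=\prod_{y\in Y}A_{f^{-1}(y)}$. Thus $A_{X\to[1]}=A_X$ and
$A_{id_X}=(A_{[1]})^X$. There are operations of \emph{multiplication} and
\emph{contraction},
\[
\circ:A_Y\times A_f\to A_X ,\qquad (\ ,\ ):A_X\times A_f\to A_Y ,
\]
which give zero when either argument is zero. For $g:Y\to Z$, they extend
fiber by fiber over $Z$ to maps $A_g\times A_f\to A_{gf}$ and
$A_{gf}\times A_f\to A_g$. For $c\in A_f$ the axioms read
\[
\begin{array}{lll}
\mbox{\bf associativity:} & d\circ(b\circ c)=(d\circ b)\circ c, & d\in A_Z,\ b\in A_g;\\
\mbox{\bf left adjunction:} & (d,b\circ c)=((d,c),b), & d\in A_X,\ b\in A_g;\\
\mbox{\bf right adjunction:} & (d\circ c,a)=(d,(a,c)), & d\in A_Y,\ a\in A_{gf};\\
\mbox{\bf left linearity:} & (d\circ a,c)=d\circ(a,c), & d\in A_Z,\ a\in A_{gf};\\
\mbox{\bf right linearity:} & (d,c)\circ a=(d\circ\tilde a,\tilde c), & d\in A_X,\ a\in A_h.
\end{array}
\]
In the last line $h:Z\to Y$, and $\tilde a=(a_{f(x)})_{x\in X}$ and
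$\tilde c=(c_{h(z)})_{z\in Z}$ are families along the projections of
$X\times_Y Z$ to $X$ and to $Z$.

For an injection $i$, let $1_i\in A_i$ have the entry $1$ on each non-empty
fiber. The {\bf unit} axioms say that $1\circ a=a$, and that
$a\mapsto(a,1_i)$ and $a\mapsto a\circ 1_i$ are the maps induced by $i$ and by
its inverse partial bijection. In particular $(a,1_{id})=a\circ 1_{id}=a$.

The ring $A$ is \emph{self-adjoint} if $(1,r)=r$ for all $r\in A_{[1]}$.
\emph{Every generalized ring below is self-adjoint.} A \emph{homomorphism} is
a family of pointed maps preserving $1$ and both operations. The resulting
category is $\GR$.

\stmt{1.1.1}{Remark} In \cite{H09} the map $f$ may be partially defined, with
domain $i:D\hookrightarrow X$. The operations along such an $f$ are the
composites $(a\circ b,1_i)$ and $(a\circ 1_i,b)$ of operations along
everywhere defined maps. So (1.2.2) below holds for them as well, and with it
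the construction of \S 2.1.

\section{Scalars}

We call the elements of $A_{[1]}$ \emph{scalars}. For a scalar $r$ we write
$ra=r\circ a$ if $a\in A_X$, and $rb=(rb_y)_y$ if $b\in A_f$.

\stmt{1.2.1}{Lemma} The scalars form a commutative monoid acting on each
$A_X$, and
\[
(ra)\circ b=r(a\circ b)=a\circ(rb),\qquad (ra,b)=r(a,b)=(a,rb).
\tag{1.2.2}
\]

\pf Associativity and the unit axioms give a monoid and an action. The first
equality of each pair is associativity, respectively left linearity. Let
$\tilde r\in A_{id}$ be the constant family $r$. Self-adjointness, right
linearity and right adjunction give
\[
ra=(1,r)\circ a=(a,\tilde r)=(a,(1_{id},\tilde r))
  =(a\circ\tilde r,1_{id})=a\circ\tilde r .
\]
For a scalar $a$ this is commutativity. Since $rb=\tilde r\circ b$, it also
gives $a\circ(rb)=(a\circ\tilde r)\circ b=(ra)\circ b$ and, by left
adjunction, $(a,rb)=((a,b),\tilde r)=r(a,b)$. \done

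\chapter{Localization and Spectra}

\section{Fractions}

Let $S\subseteq A_{[1]}$ be a submonoid. The set $(S^{-1}A)_X$ consists of the
fractions $a/s$ with $a\in A_X$ and $s\in S$, where $a/s=a'/s'$ means that
$us'a=usa'$ for some $u\in S$. Finitely many fractions have a common
denominator, and finitely many equalities have a common $u$. So the same
description applies to $(S^{-1}A)_f$, with numerators in $A_f$. By (1.2.2),
the operations
\[
(a/s)\circ(b/t)=(a\circ b)/st,\qquad (a/s,b/t)=(a,b)/st
\tag{2.1.1}
\]
are well defined. Partial bijections act on numerators. In each identity among
the axioms, self-adjointness included, every variable occurs exactly once on
each side. On substituting fractions we therefore get the same identity for
the numerators, over the product of the denominators. Hence $S^{-1}A\in\GR$.

If $\psi:A\to B$ takes $S$ to invertible scalars, then by (1.2.2) in $B$,
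\[
a/s\longmapsto\psi(s)^{-1}\psi(a)
\tag{2.1.2}
\]
is a homomorphism $S^{-1}A\to B$. It is the only one with $a/1\mapsto\psi(a)$.
When $S=\{s^n:n\ge 0\}$ we write $A_s$ for $S^{-1}A$.

\section{Ideals and primes}

Given $b,d\in A_Y$, the \emph{combination} of a family of scalars
$c=(c_y)\in A_{id_Y}$ is the scalar
\[
\langle c_y\rangle=(b\circ c,d).
\tag{2.2.1}
\]
The coefficients $b,d$ are left out of the notation. For an ordinary ring $R$,
with $A_X=R^X$, this is $\sum_y b_yc_yd_y$.

\stmt{2.2.2}{Definition} An \emph{ideal} (an $h$-ideal in \cite{H09}) is a set
of scalars closed under all combinations. It is \emph{prime} if its complement
is a submonoid. We call $A$ \emph{local} if it has exactly one maximal proper
ideal $\fm_A$. A homomorphism $\psi:A\to B$ of local generalized rings is
\emph{local} if $\psi^{-1}(\fm_B)=\fm_A$.

\vspace{10pt}

An ideal contains $0$ (take $Y=\emptyset$) and is stable under multiplication
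by scalars (take $Y=[1]$, $d=1$). Intersections, inverse images, and unions of
non-empty chains of ideals are ideals.

The set of primes is $spec(A)$. The sets $D_s=\{\fp:s\notin\fp\}$ satisfy
$D_s\cap D_t=D_{st}$ and $D_1=spec(A)$, and are a basis of the \emph{Zariski
topology}. We write $A_{\fp}$ for the localization at $A_{[1]}\setminus\fp$.

\stmt{2.2.3}{Lemma} (i) A generalized ring $B$ is local if and only if its
non-invertible scalars form an ideal. This ideal is then $\fm_B$, and it is
prime.

(ii) A scalar $r/t$ of $A_{\fp}$ is invertible if and only if $r\notin\fp$,
and $A_{\fp}$ is local.

\pf (i) A proper ideal contains no invertible scalar. If $r$ is not
invertible, then $rB_{[1]}$ is a proper ideal, because
$\langle rc_y\rangle=r\langle c_y\rangle$ by (1.2.2). By Zorn's lemma it lies
in a maximal one. So the union of the maximal ideals is the set of
non-invertible scalars, and (i) follows.

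(ii) If $r\notin\fp$, the inverse is $t/r$. If $rr'/tt'=1$, then
$urr'=utt'\notin\fp$ for some $u\notin\fp$, so $r\notin\fp$. By (2.1.1), a
combination of fractions with numerators in $\fp$ has its numerator in $\fp$.
Now apply (i). \done

\section{The structure sheaf}

For $U\subseteq spec(A)$ open, $\cO_A(U)_X$ is the set of functions $\sigma$
on $U$, with $\sigma(\fp)\in(A_{\fp})_X$, which near each point are given by a
single fraction $a/t$. With the pointwise operations, $\cO_A$ is a sheaf of
generalized rings. If $\sigma=a/t$ on $D_v\subseteq D_t$, then $\sigma=va/vt$
on $D_{vt}=D_v$. Thus for every section $\sigma$ over $U$,
\[
U\ \mbox{is a union of sets}\ D_t\ \mbox{on which}\ \sigma\
\mbox{has the form}\ a/t.
\tag{2.3.1}
\]

Evaluation at $\fp$ identifies the stalk $\cO_{A,\fp}$ with $A_{\fp}$. It is
onto, since $a/t$ is a section over $D_t$. It is one-to-one, since $ut'a=uta'$
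implies $a/t=a'/t'$ on all of $D_{utt'}$. We write
\[
\varepsilon_A:A\to\cO_A(spec(A)),\qquad a\mapsto a/1 .
\]

\chapter{The Adjunction}

\section{Locally generalized ringed spaces}

\stmt{3.1.1}{Definition} An object of $\LGRS$ is a topological space $\cX$
with a presheaf $\cO_{\cX}$ of generalized rings, such that each
$U\mapsto\cO_{\cX}(U)_X$ is a sheaf and each stalk $\cO_{\cX,x}$ is local. A
map $F:\cX\to\cY$ is a continuous map together with a homomorphism
$F^{\sharp}:\cO_{\cY}\to F_*\cO_{\cX}$, whose stalk maps
$F^{\sharp}_x:\cO_{\cY,F(x)}\to\cO_{\cX,x}$ are local. We write $\Gamma(F)$
for the effect of $F^{\sharp}$ on global sections.

\vspace{10pt}

By (2.2.3) and \S 2.3, $spec(A)$ is an object of $\LGRS$. The next lemma is
the adjunction for a space with one point.

\stmt{3.1.2}{Lemma} Let $\psi:A\to B$ be a homomorphism, with $B$ local. There
is exactly one pair of a prime $\fp$ and a local homomorphism
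$\bar\psi:A_{\fp}\to B$ such that $\bar\psi(a/1)=\psi(a)$ for all $a$. The
prime is $\fp=\psi^{-1}(\fm_B)$.

\pf By (2.2.3), locality of $\bar\psi$ forces $\fp=\psi^{-1}(\fm_B)$, and this
is a prime. For this $\fp$, (2.1.2) is the unique extension of $\psi$. It is
local, since $\psi(t)^{-1}\psi(r)$ is invertible exactly when $r\notin\fp$.
\done

\section{Maps into a spectrum}

\stmt{3.2.1}{Theorem} For $\cX\in\LGRS$ and $A\in\GR$, the map
\[
\LGRS(\cX,spec(A))\longrightarrow\GR(A,\cO_{\cX}(\cX)),\qquad
F\longmapsto\Gamma(F)\,\varepsilon_A ,
\]
is a bijection, natural in $\cX$ and in $A$. Thus $spec:(\GR)^{op}\to\LGRS$ is
right adjoint to the functor of global sections.

\pf Fix $\varphi:A\to\cO_{\cX}(\cX)$. For $x\in\cX$, let
$(\fp_x,\bar\varphi_x)$ be the pair which (3.1.2) attaches to the homomorphism
$A\to\cO_{\cX,x}$, $a\mapsto\varphi(a)_x$.

\underline{Uniqueness}: If $\Gamma(F)\varepsilon_A=\varphi$, then
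$(F(x),F^{\sharp}_x)$ is such a pair. Hence, for every section $\sigma$ of
$\cO_A$ defined near $F(x)$,
\[
F(x)=\fp_x,\qquad (F^{\sharp}\sigma)_x=\bar\varphi_x(\sigma(\fp_x)).
\tag{3.2.2}
\]
These formulas determine $F$ and $F^{\sharp}$.

\underline{Existence}: Take (3.2.2) as the definition. A point $x$ lies in
$F^{-1}(D_t)$ exactly when the germ $\varphi(t)_x$ is invertible. In that case
$\varphi(t)$ has an inverse $v$ on an open neighborhood $V$ of $x$, and
$V\subseteq F^{-1}(D_t)$. So $F$ is continuous. If moreover $\sigma=a/t$ on
$D_t$, then the germs prescribed by (3.2.2) are, throughout $V$, those of the
section $v\,\varphi(a)|_V$. By (2.3.1), the formula therefore defines a
section $F^{\sharp}\sigma$ over $F^{-1}(U)$ for every section $\sigma$ over
$U$.

Comparing germs, we see that $F^{\sharp}$ is a homomorphism, that it commutes
with restriction, and that $F^{\sharp}(a/1)=\varphi(a)$. Its stalk maps are the
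$\bar\varphi_x$, which are local.

\underline{Naturality}: In $\cX$ this is the functoriality of $\Gamma$. For
$\psi:A\to B$, the map $spec(\psi)$ sends $\fq$ to $\psi^{-1}(\fq)$ and $a/t$
to $\psi(a)/\psi(t)$. It is the map (3.2.2) for $\varphi=\varepsilon_B\psi$.
So $\Gamma(spec(\psi))\,\varepsilon_A=\varepsilon_B\psi$, which gives
naturality in $A$. \done

\chapter{The Sections}

\section{One identity}

Vectors can be combined in the same way as scalars. Let $b,d\in A_Y$. View
$m=(m_y)\in(A_X)^Y$ as a family along $Y\times X\to Y$, and let $\tilde d$ be
the constant family $d$ along $Y\times X\to X$. Put
\[
\langle m_y\rangle=(b\circ m,\tilde d)\in A_X .
\]
For $X=[1]$ this is (2.2.1). For scalars $c_y$ and $a\in A_X$, right linearity
and associativity give
\[
\langle c_y\rangle\,a=(b\circ c,d)\circ a
=(b\circ(c\circ\tilde a),\tilde d)=\langle c_y\,a\rangle .
\tag{4.1.1}
\]

\stmt{4.1.2}{Lemma} Let $\fa$ be an ideal of $A$, let $t$ be a scalar, and let
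$a,a'\in A_X$. Let $\psi:A\to B$ be a homomorphism and $\sigma\in B_X$. The
following sets of scalars are ideals of $A$:
\[
(\fa:t)=\{r:rt\in\fa\},\qquad ann(a,a')=\{r:ra=ra'\},
\]
\[
den(\sigma)=\{r:\psi(r)\sigma\in\psi(A_X)\}.
\]

\pf We apply (4.1.1). If all $c_yt$ lie in $\fa$, so does
$\langle c_y\rangle t=\langle c_yt\rangle$. If $c_ya=c_ya'$ for all $y$, then
$\langle c_y\rangle a=\langle c_ya\rangle=\langle c_ya'\rangle
=\langle c_y\rangle a'$. If $\psi(c_y)\sigma=\psi(a_y)$ for all $y$, then
\[
\psi(\langle c_y\rangle)\,\sigma=\langle\psi(c_y)\sigma\rangle
=\psi(\langle a_y\rangle),
\]
where the middle combination has the coefficients $\psi(b),\psi(d)$. \done

\section{Krull's lemma}

\stmt{4.2.1}{Lemma} An ideal $\fa$ which is contained in no prime of $D_s$
contains a power of $s$.

\pf Suppose that $\fa$ misses $S=\{s^n:n\geq 0\}$. By Zorn's lemma, enlarge it
to an ideal $\fp$ which is maximal among those missing $S$. Each ideal
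$(\fp:s^n)$ contains $\fp$ and misses $S$, so it equals $\fp$. Therefore, for
$t\notin\fp$, the ideal $(\fp:t)\supseteq\fp$ misses $S$, and it too equals
$\fp$. As $1\notin\fp$, this says that $\fp$ is prime. So
$\fa\subseteq\fp\in D_s$, contrary to the hypothesis. \done

\section{Sections over a basic open set}

\stmt{4.3.1}{Theorem} For $A\in\GR$ and $s\in A_{[1]}$, the homomorphism
\[
\Psi:A_s\longrightarrow\cO_A(D_s),\qquad \Psi(a/s^k)(\fp)=a/s^k ,
\]
is an isomorphism. In particular $\varepsilon_A$ is an isomorphism.

\pf We write $a$ also for the section $a/1$.

\underline{Injectivity}: Two elements $a,a'\in A_X$ agree at $\fp$ exactly
when $ann(a,a')\not\subseteq\fp$. So (4.2.1) gives, for every scalar $t$,
\[
a=a'\ \mbox{on}\ D_t\quad\Longrightarrow\quad
t^na=t^na'\ \mbox{in}\ A_X\ \mbox{for some}\ n.
\tag{4.3.2}
\]
For $t=s$, applied to two fractions with a common denominator, this is the
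injectivity of $\Psi$.

\underline{Surjectivity}: Let $\sigma\in\cO_A(D_s)_X$, and suppose that
$\sigma=a/t$ on $D_t\subseteq D_s$. We claim that for some $n$,
\[
t^{n+1}\sigma=t^na\quad\mbox{on all of}\ D_s .
\tag{4.3.3}
\]
Let $Z_n\subseteq D_s$ be the set of primes at which this equation fails. The
sets $Z_n$ decrease, so
\[
\fa=\bigcup_n\ \bigcap_{\fq\in Z_n}\fq
\]
is an ideal (an empty intersection is $A_{[1]}$). Given $\fp\in D_s$, use
(2.3.1) to write $\sigma=a'/t'$ on $D_{t'}$, with
$\fp\in D_{t'}\subseteq D_s$. Then $ta'=t'a$ on $D_{tt'}$, so
$(tt')^nta'=(tt')^nt'a$ for some $n$, by (4.3.2). Dividing by $(t')^{n+1}$, we
get $t^{n+1}\sigma=t^na$ on $D_{t'}$. Thus every prime of $Z_n$ contains $t'$,
and $t'\in\fa\setminus\fp$. By (4.2.1), $\fa$ contains a power of $s$. This
power lies in every prime of some $Z_n$. Since $Z_n\subseteq D_s$, that $Z_n$
is empty, which proves (4.3.3).

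Now form $den(\sigma)$ with respect to $A\to\cO_A(D_s)$. By (4.3.3) it contains
$t^{n+1}$, so it is contained in no prime of $D_t$. By (2.3.1), such sets $D_t$
cover $D_s$. Hence $den(\sigma)$ contains a power $s^k$, by (4.2.1). This means
that $s^k\sigma=a''$ for some $a''\in A_X$, and so $\sigma=\Psi(a''/s^k)$.
\done

\stmt{4.3.4}{Corollary} The functor $spec$ is fully faithful. When $A$ is
identified with $\cO_A(spec(A))$ by $\varepsilon_A$, the bijection of (3.2.1)
becomes $F\mapsto\Gamma(F)$, as in \cite{H09}.

\pf For the first statement take $\cX=spec(B)$ in (3.2.1). The bijection sends
$spec(\psi)$ to $\varepsilon_B\psi$, and $\varepsilon_B$ is an isomorphism. The
second statement is the formula of (3.2.1). \done

\end{document}
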